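\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\define}{\textbf}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CH}{CH}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title[Pfaffians, permanents, and Giambelli formulas]
{Pfaffians, permanents, and Giambelli formulas for isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the permanent can be recovered, at polynomial cost, from any
Chern class formula for certain Schubert classes in non-maximal isotropic
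Grassmannians.  In particular, the theta- and eta-polynomials of Buch, Kresch,
and Tamvakis are VNP-complete.  Under Valiant's conjecture, the ordinary and
maximal isotropic Grassmannians are therefore the only series of classical
flag varieties with determinantal or Pfaffian Giambelli formulas of polynomial
size.

The difficulty is governed by the corank $k$ of the isotropic subspaces.  There
are always formulas of size $k^{O(k)}$ times a polynomial, and the counting
exponential time hypothesis rules out evaluation in time $2^{o(k)}$ times a
polynomial.  Two appendices contain the algebra used in the reductions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Giambelli's problem is to write the class of a Schubert variety as a polynomial
in the Chern classes of tautological bundles.  For an ordinary Grassmannian the
solution is a determinant, and for a Grassmannian of maximal isotropic
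subspaces it is a Pfaffian \cite{P2}.  For the other isotropic Grassmannians,
Buch, Kresch, and Tamvakis solved the problem with {\em theta-} and {\em
eta-polynomials} \cite{BKT1,BKT2}, and Anderson and Fulton carried these over
to a large family of degeneracy loci \cite{AF}.  All these polynomials are
defined by raising operators.  In the extreme cases, the exponentially many
terms assemble into one determinant or Pfaffian.  In general, no such
simplification is known.

Our purpose is to explain why, and to measure how far from a Pfaffian the
general case is.  We allow every possible formula, so the conclusions concern
the Schubert classes themselves and do not depend on a choice of
representatives.

We work over $\C$, and Chow rings $\CH^*$ have rational coefficients.  Let $X$
be a variety of flags in a vector space $V$; in types B, C, and D, the flags
are isotropic.  Introduce a symbol for each Chern class of each bundle $E'/E$,
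where $E\subset E'$ are taken from $0$, $V$, the tautological subbundles, and
their orthogonal complements.  In type D, add symbols for the Euler classes of
the bundles $E^\perp/E$.  A \define{Giambelli formula} for a Schubert class
$\sigma$ is any polynomial in these symbols, with rational coefficients, whose
value in $\CH^*X$ is $\sigma$.

A \define{branching program} is an acyclic directed graph with a source and a
sink, whose edges are labelled by variables or rational numbers.  It computes
the sum, over all paths from source to sink, of the product of the labels.  The
\define{size} of a polynomial is the least number of edges in a program
computing it.  Up to polynomial bounds, this is the order of the smallest
determinant, or the smallest Pfaffian, which expresses the polynomial with
variables and constants as entries (see Appendix~\ref{s.A}).  Valiant's
conjecture says that the size of the $N\times N$ permanent is not bounded by a
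polynomial in $N$ \cite{V1}.

For a bipartite graph $\Gamma$ with a variable $X_i$ on each edge, let
\[
  m_\Gamma = \sum_T \prod_{i\in T} X_i,
\]
the sum over all sets $T$ of pairwise disjoint edges.  When $\Gamma=K_{N,N}$,
the part of degree $N$ is the permanent.

\begin{thm*}
There is a constant $C$ with the following property.  Let $V$ be a symplectic
or orthogonal space of dimension $2n$ or $2n+1$, and let $X$ be the
Grassmannian of isotropic subspaces of dimension $n-k$, with $k\geq2$.
\begin{enumerate}[(i)]
\item Every Schubert class of $X$ has a Giambelli formula of size at most
$k^{Ck}\,n^C$.

\item If $n-k\geq 26k^6$, there is a Schubert class $\sigma$ of $X$ such that
\[
  \size(m_\Gamma) \leq k^C\,\size(P)
\]
for every Giambelli formula $P$ for $\sigma$, and every bipartite graph
$\Gamma$ with at most $k/2$ edges.
\end{enumerate}
\end{thm*}

A universal formula for the corresponding degeneracy loci becomes a Giambelli
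formula when the reference flag is trivial.  So the lower bound also applies to
the double and multi-theta and eta-polynomials of \cite{IM,AF}.

We will draw two consequences.  By a \define{series} of flag varieties we mean
all those of a given classical type with a given number of steps, where in
types B, C, and D one also specifies whether the largest subspace is maximal.

\begin{cor}\label{c.series}
Assume Valiant's conjecture.  The Schubert classes of a series have Giambelli
formulas of size polynomial in $\dim V$ if and only if the series consists of
ordinary Grassmannians, Lagrangian Grassmannians, or maximal orthogonal
Grassmannians.
\end{cor}

\begin{cor}\label{c.eval}
The theta-polynomials, and likewise the eta-polynomials, are VNP-complete under
$c$-reductions, and it is $\#P$-hard to evaluate them at rational points.
Under the counting exponential time hypothesis, the polynomials indexed by
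$k$-strict partitions cannot be evaluated in time $2^{o(k)}$ times a polynomial
in the length of the input.  (Partitions are written in unary.)
\end{cor}

The lower bound comes from type A.  On a two-step flag variety we consider a
Schubert variety defined by three blocks of conditions.  It has no formula of
the usual kind, but it acquires one after a small closed set is removed, and
the relations created by this removal leave enough Chern classes free to encode
a graph.  In the other types, the two-step flag variety embeds in the isotropic
Grassmannian, and this class appears, multiplied by an Euler class, as the
restriction of a Schubert class.  For the upper bound, we write each Schubert
class as the pushforward of one Pfaffian along a flag bundle whose fiber
depends only on $k$.

From intersection theory we need three standard facts \cite{F}.

\begin{enumerate}[(a)]
\item If $E$ has rank $e$ and $s=c_1(\mathcal{O}(1))$ on the bundle of lines
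$\pi\colon\P(E)\to X$, then $\pi_*(s^p)=c_{p-e+1}(-E)$.  \label{f.push}

\item If $X'\to X$ is proper with image $X''$, then the kernel of restriction
to $X\smallsetminus X''$ is the image of $\CH_*X'\to\CH_*X$. \label{f.excise}

\item If $j$ is a closed embedding of nonsingular varieties, then $j^*j_*$ is
multiplication by the top Chern class of the normal bundle. \label{f.self}
\end{enumerate}

Here is how the results relate to earlier work.  The towers of projective
bundles are those of Kempf and Laksov \cite{KL}, and we follow \cite{AF} in
treating a dominant case before pushing forward.  The ideal of classes
supported on a degeneracy locus, of which we use the simplest instance, was
studied by Pragacz \cite{P1}.  The upper bound is a short deduction from the
Pfaffian formulas of Kazarian \cite{K} and Anderson and Fulton \cite{AF}.  It
should be compared with the formula of Ikeda and Matsumura \cite{IM}, which is
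a sum of Pfaffians, in general exponentially many.

On the side of complexity, Mukhopadhyay and Qiao showed that Schubert
polynomials lie in VNP \cite{MQ}.  Hardness results for structure constants go
back to Narayanan \cite{N}; see \cite{HY} for recent ones.  Those results hold
already for ordinary Grassmannians, so they do not separate the spaces which
have determinantal formulas from those which do not.  The idea that a sum of
products of two principal minors is hard to compute, used in
Appendix~\ref{s.B}, is familiar from Gurvits's work on mixed discriminants
\cite{G}.

Two limitations should be stated.  The Theorem is unconditional, but the
superpolynomial bounds in the corollaries depend on the hypotheses named there.
Also, we do not obtain a counting rule for products of Schubert classes in
types B, C, and D, parallel to the one Hodges and Yin recently found in type A
\cite{HY}.  That is the larger problem, and our results concern only the
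Giambelli side of the calculus.

\section{Type A: two-step flags}\label{s.typeA}

Fix $k\geq2$, and set
\[
  M=\lfloor k/2\rfloor,\qquad w=2k,\qquad r=5k^3,\qquad \rho=r+k.
\]
Let $U$ be a vector space of dimension $n\geq\rho+r^2$, with basis
$u_0,\ldots,u_{n-1}$, and let $F^q$ be the span of $u_q,\ldots,u_{n-1}$, so
superscripts indicate codimension.  On $Z=\Fl(r,r+k;U)$ we have tautological
bundles $A\subset B\subset U$, of ranks $r$ and $\rho$.  Write
\[
  a=c(U/A),\qquad b=c(U/B),\qquad d=c(B/A),
\]
so $a=bd$.  The ring $\CH^*Z$ is generated by $c(A)$ and $d$, subject to the
relations $b_p=0$ for $p>n-\rho$.  Since $a=1/c(A)$, the homomorphism
\begin{equation}\label{e.free}
  R:=\Q[a_1,\ldots,a_r,d_1,\ldots,d_k] \to \CH^*Z
\end{equation}
is an isomorphism in degrees at most $r^2$.  We identify the two rings in this
range.

For $1\leq i\leq M$, let
\[
 \beta_i=\rho+2Mw+2(M-i),\qquad \alpha_i=\rho+w(2M-i),\qquad
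 \gamma_i=\rho+w(M-i),
\]
so that $\beta_1>\cdots>\beta_M>\alpha_1>\cdots>\alpha_M>\gamma_1>\cdots>
\gamma_M$.  Let $Z^\circ\subset Z$ be the open set where $A\cap F^{\beta_M}=0$.
The locus we will study is the closure $\Omega$ of the set of points in
$Z^\circ$ such that
\begin{equation}\label{e.conds}
 \dim(B\cap F^{\beta_i})\geq i,\quad \dim(A\cap F^{\alpha_i})\geq i,\quad
 \dim(B\cap F^{\gamma_i})\geq 2M+i
\end{equation}
for $1\leq i\leq M$.

\begin{thm}\label{t.typeA}
The locus $\Omega$ is a Schubert variety of codimension at most $r$.  If $P$ is
a Giambelli formula for $[\Omega]$, and $\Gamma$ is a bipartite graph with at
most $M$ edges, then $\size(m_\Gamma)\leq k^{O(1)}\size(P)$.
\end{thm}

The first three steps of the proof produce a formula for $[\Omega]$, and the
fourth specializes it.

\subsection{Basic case}

Define linear maps from polynomials in one variable $z$ to $\CH^*Z$ by
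\[
 \langle z^p\rangle_A=a_{p-r+1},\qquad \langle z^p\rangle_B=b_{p-\rho+1}.
\]
Suppose that on a variety over $Z$ we have a subbundle $D\subset B$, with
$c(D)=(1-s_1)\cdots(1-s_j)$.  Let $s$ be the hyperplane class on $\P(B/D)$.  By
Fact~\eqref{f.push},
\begin{equation}\label{e.basic}
 \pi_*(s^p)=c_{p+j-\rho+1}(D-B)=\big\langle z^p(z-s_1)\cdots(z-s_j)
 \big\rangle_B .
\end{equation}
The same holds with $A$ in place of $B$.

\subsection{Dominant case}

Let $W\to Z^\circ$ be the bundle of pairs of flags
\[
 D_1\subset\cdots\subset D_M\subset B,\qquad
 E_1\subset\cdots\subset E_M\subset A,
\]
with subscripts indicating ranks.  Set $s_i=-c_1(D_i/D_{i-1})$ and
$t_i=-c_1(E_i/E_{i-1})$.  Let $Y_0\subset W$ be the locus where
$D_i\subseteq F^{\beta_i}$ and $E_i\subseteq F^{\alpha_i}$ for all $i$.

On $Y_0$ we have $D_M\cap E_M=0$, by the definition of $Z^\circ$.  Wherever
this intersection is zero, the projection from $W$ to $\Fl(1,\ldots,M;U)^2$ is
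smooth: one chooses $B\supseteq D_M\oplus E_M$, and then $A$ between $E_M$ and
$B$.  In that product of flag varieties, imposing the conditions one at a time
cuts out a nonsingular subvariety of class
$s^\beta t^\alpha=\prod s_i^{\beta_i}t_i^{\alpha_i}$.  Therefore
$[Y_0]=s^\beta t^\alpha$ in $\CH^*W$.

Now $G_0=D_M\oplus E_M$ is a subbundle of $B$ on $Y_0$, and it lies in
$F^{\gamma_1}$.  Inductively, let $G_i/G_{i-1}$ be the tautological line bundle
on $\P(B/G_{i-1})\to Y_{i-1}$, set $y_i=-c_1(G_i/G_{i-1})$, and let $Y_i$ be
the zero scheme of
\[
  G_i/G_{i-1}\to U/F^{\gamma_i}.
\]
We can also build $Y_i$ by choosing the flags $D_\bullet$ and $E_\bullet$
first, then $G_1,\ldots,G_i$, then $B$, and finally $A$.  Each choice ranges
over an open subset of a Grassmann bundle.  The variety $\P(B/G_{i-1})$ has the
same description, except that $G_i/G_{i-1}$ is chosen in $U/G_{i-1}$ instead of
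$F^{\gamma_i}/G_{i-1}$.  It follows that $Y_i$ is nonsingular and irreducible,
of codimension $\gamma_i$, and
\begin{equation}\label{e.dom}
  [Y_i]=y_i^{\gamma_i} \quad\text{in }\CH^*\P(B/G_{i-1}).
\end{equation}

\subsection{Main case}

The proper map $Y_M\to Z^\circ$ has as its image the set \eqref{e.conds}.  So
$\Omega$ is irreducible, and since it is stable under the Borel group fixing
$F^\bullet$, it is a Schubert variety.  Consider the point where $A$ is spanned
by $u_0,\ldots,u_{r-M-1}$ and the $u_{\alpha_i}$, and $B$ is spanned by
$u_0,\ldots,u_{\rho-3M-1}$ and all the $u_{\alpha_i}$, $u_{\beta_i}$,
$u_{\gamma_i}$.  (We have $A\subset B$ because $k\geq2M$.)  It lies in
$Z^\circ$ and satisfies \eqref{e.conds} with equality.  Equality therefore
holds on a dense open subset of $\Omega$, and there it determines the three
flags.  Thus $Y_M\to\Omega$ is birational.

Write $\Delta(z_1,\ldots,z_m)=\prod_{i<j}(z_j-z_i)$, and let
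\begin{align*}
 K(s,t,y)&=\Delta(s)\,\Delta(t)\,\Delta(y)\prod_{i,j}(y_j-s_i)(y_j-t_i)\\
  &=\Delta(s,y)\,\Delta(t,y)/\Delta(y).
\end{align*}
This polynomial has degree less than $2M$ in each $s_i$ and each $t_i$, and
degree less than $3M$ in each $y_i$.  Push $[Y_M]$ forward one projective
bundle at a time, using \eqref{e.dom}, \eqref{e.basic}, and the projection
formula.  The result on $Z^\circ$ is
\[
 \Phi:=\big\langle s^\beta\,t^\alpha\,y^\gamma\,K(s,t,y)\big\rangle,
\]
where one applies $\langle\;\rangle_B$ in each variable $s_i$ and $y_i$, and
$\langle\;\rangle_A$ in each $t_i$.  Every term of $\Phi$ is a product of $3M$
classes of degree at most $2k^2+2k$, so $\Omega$ has codimension at most
$3k^3+3k^2\leq r$.

The complement of $Z^\circ$ is the image of the variety $Z'\subset\P(A)$ of
lines contained in $F^{\beta_M}$, whose class is $t^{\beta_M}$, with $t$ the
hyperplane class.  Since $Z'$ is a flag bundle over $\P(F^{\beta_M})$, its Chow
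ring is generated by $t$ and classes from $Z$.  By Facts~\eqref{f.push} and
\eqref{f.excise}, the kernel of $\CH^*Z\to\CH^*Z^\circ$ is generated by the
$a_q$ with $q>\beta_M-r$.  Writing $\omega\in R$ for the class of $\Omega$, we
have proved
\begin{equation}\label{e.main}
 \omega\equiv\Phi \mod (a_q \mid 2Mw+k<q\leq r).
\end{equation}

\subsection{General case}\label{ss.general}

We may assume $\Gamma$ has exactly $M$ edges, since extra variables can be set
to zero.  Let $\eps$ be an indeterminate, and
$\Xi=\{\pm\eps,\pm\eps^2,\ldots,\pm\eps^M\}$.  The Proposition of
Appendix~\ref{s.B} supplies linear functionals $f_i$, $g_i$, and $h_i$ on
polynomials in $z$, with values in $\Q[\eps,X]$, such that
\[
  f_i(z^p)=\sum_{\xi\in\Xi}\xi^{2(M-i)+p},
\]
and such that applying them to the variables $s_i$, $t_i$, and $y_i$ of $K$
gives
\begin{equation}\label{e.lead}
  c\,\eps^\nu m_\Gamma+(\text{higher powers of }\eps).
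\end{equation}
Here $c\neq0$ and $\nu=k^{O(1)}$ depend only on $M$.

Define $d_1,\ldots,d_k$ by $\sum d_jz^j=\prod_{\xi\in\Xi}(1-\xi z)$.  We choose
$b_0=1,b_1,b_2,\ldots$ in $\Q[\eps,X]$ one after another, and put
$a_q=\sum_jd_jb_{q-j}$.
\begin{itemize}
\item If $q=\gamma_i-\rho+1+p$ with $0\leq p<3M$, take $b_q=h_i(z^p)$.
\item If $q=\alpha_i-r+1+p$ with $0\leq p<2M$, take the unique $b_q$ for which
$a_q=g_i(z^p)$.
\item If $q>2Mw$, take $b_q=\sum_{\xi\in\Xi}\xi^{q-2Mw-1}$.
\item For all other $q>0$, take $b_q=0$.
\end{itemize}
These prescriptions do not overlap.  Indeed, divide $[1,2Mw]$ into $2M$
intervals of length $w$.  Since $3M\leq w$ and $k+2M\leq w$, each range of
indices in the first two items lies in its own interval.

The third item implies $a_q=0$ for $q>2Mw+2M$.  So these values define a
homomorphism $\phi\colon R\to\Q[\eps,X]$ which kills the ideal in
\eqref{e.main}, and sends the class $b_q$ to the value just chosen for each
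$q\leq r$.  By construction,
\[
 \phi\langle z^{\beta_i+p}\rangle_B=f_i(z^p),\quad
 \phi\langle z^{\alpha_i+p}\rangle_A=g_i(z^p),\quad
 \phi\langle z^{\gamma_i+p}\rangle_B=h_i(z^p)
\]
for all exponents $p$ occurring in $K$.  Hence $\phi(\omega)=\phi(\Phi)$ is the
polynomial \eqref{e.lead}.

The image under $\phi$ of each generator of $R$ is affine-linear in the $X_i$.
Its coefficients lie in $\Z[\eps]$, with degrees and bit lengths $k^{O(1)}$.
Using the Lemma of Appendix~\ref{s.A} to substitute, and then to extract the
coefficient of $\eps^\nu$, we obtain
\begin{equation}\label{e.omega}
  \size(m_\Gamma)\leq k^{O(1)}\size(\omega).
\end{equation}

Finally, let $P$ be any Giambelli formula for $[\Omega]$.  Set the symbols of
degree greater than $r^2$ equal to zero, and replace the others by their values
in $R$.  These values have size $k^{O(1)}$, because they are formed from
$1+a_1+\cdots+a_r$ and $d$ by a bounded number of products, inversions of power
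series, and truncations.  By \eqref{e.free}, $\omega$ is a homogeneous
component of the result.  So $\size(\omega)\leq k^{O(1)}\size(P)$. \qed

\begin{rmk*}
Laplace expansion of $\Delta(s,y)$ and $\Delta(t,y)$ shows that the nonzero
coefficients of $K$ are, up to sign, the Littlewood-Richardson numbers for
products $s_\lambda(y)s_\mu(y)$, with $\lambda$ and $\mu$ inside an $M\times M$
square.  Distinct monomials of $K$ give distinct monomials in the $a$'s and
$b$'s, so all these numbers appear as coefficients of $\Phi$.
\end{rmk*}

\section{Type C: symplectic Grassmannians}\label{s.typeC}

Let $V=U\oplus U^*$, with its standard symplectic form, and let $X$ be the
variety of isotropic subspaces $S$ of dimension $n-k$.  The flag $F^\bullet$ in
$U$ determines a Borel subgroup, and hence Schubert cells.  For $B\subseteq U$,
write $B^\circ\subseteq U^*$ for its annihilator.

For any $0\leq r\leq n-k$, let $O_r\subset X$ be the set where
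$\dim(S\cap U)=r$, and let $Z_r=\Fl(r,r+k;U)$.  There are maps
\[
 \iota\colon Z_r\to O_r,\quad (A,B)\mapsto A\oplus B^\circ,
\]
and
\[
 p\colon O_r\to Z_r,\quad S\mapsto(S\cap U,\,S^\perp\cap U),
\]
and $p\circ\iota$ is the identity.

\begin{lem*}
Each fiber of $p$ is an orbit of the unipotent radical of the stabilizer of
$U$.  So $O_r$ is an orbit of this stabilizer, $p$ is smooth, and the Schubert
cells of $X$ are the preimages of the Schubert cells of the varieties $Z_r$.
\end{lem*}

\begin{proof}
If $p(S)=(A,B)$, then $S$ projects onto $B^\circ$ with kernel $A$, so it is the
graph of a map $B^\circ\to U/A$.  This is a bilinear form on
$B^\circ\times A^\circ$, and $S$ is isotropic exactly when the form is
symmetric on $B^\circ\times B^\circ$.  It then extends to a symmetric form on
$U^*$, that is, to an element of the unipotent radical carrying $\iota(A,B)$ to
$S$.
\end{proof}

\begin{thm}\label{t.typeC}
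Statements (i) and (ii) of the main theorem hold in type C.
\end{thm}

\subsection{Lower bound}\label{ss.lower}

Take $r=5k^3$ and $Z=Z_r$.  The hypothesis $n-k\geq26k^6$ gives
$n\geq\rho+r^2$, so we have the Schubert variety $\Omega\subset Z$ of
\S\ref{s.typeA}.  By the Lemma, the closure of $p^{-1}\Omega$ is a Schubert
variety in $X$.  Let $\sigma$ be its class.

The orbit $O_r$ is closed in the open set where $\dim(S\cap U)\leq r$.
Applying Fact~\eqref{f.self} there, and then restricting along $\iota$, we find
\begin{equation}\label{e.restrict}
  \iota^*\sigma=e\cdot\omega,
\end{equation}
where $e$ is the top Chern class of the normal bundle to $O_r$, restricted to
$Z$.

The Lie algebra of the symplectic group is the direct sum of the stabilizer of
$U$ and the space of symmetric maps $U\to U^*$.  The stabilizer of
$A\oplus B^\circ$ is compatible with this decomposition, and a symmetric map
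preserves $A\oplus B^\circ$ exactly when, as a form, it vanishes on
$A\times B$.  The normal bundle therefore has a filtration with quotients
$\Sym^2A^*$ and $A^*\otimes(B/A)^*$.  If $z_i$ and $x_j$ are the Chern roots of
$A^*$ and $(B/A)^*$, then
\begin{equation}\label{e.euler}
  e=\prod_{i\leq j}(z_i+z_j)\cdot\prod_{i,j}(z_i+x_j).
\end{equation}
The first product is $2^r\det(c_{r+1-2i+j}(A^*))_{1\leq i,j\leq r}$, and the
second is a Sylvester determinant.  So $e$ is a nonzero element of $R$, of size
$k^{O(1)}$.  The degree of $e\cdot\omega$ is at most
$\binom{r+1}{2}+rk+r\leq r^2$.

Let $P$ be a Giambelli formula for $\sigma$.  The bundles $S$ and $S^\perp$
restrict to $A\oplus(U/B)^*$ and $B\oplus(U/A)^*$, so each symbol of degree at
most $r^2$ restricts to an element of $R$ of size $k^{O(1)}$.  Substituting and
taking a homogeneous component as in \S\ref{ss.general}, we get
$\size(e\cdot\omega)\leq k^{O(1)}\size(P)$.  Part~(iv) of the Lemma in
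Appendix~\ref{s.A} lets us divide by $e$, and \eqref{e.omega} completes the
proof of (ii).

\subsection{Upper bound}\label{ss.upper}

Now $n$ is arbitrary.  Let $\pi\colon X'\to X$ be the bundle of isotropic flags
\[
  S=\Lambda_0\subset\Lambda_1\subset\cdots\subset\Lambda_k,
\]
with $\dim\Lambda_j=n-k+j$, and now let $x_j=c_1(\Lambda_j/\Lambda_{j-1})$.

By the Lemma, a Schubert cell of $X$ is specified by the dimensions of
$S\cap F^q$ and $S^\perp\cap F^q$, for all $q\geq0$.  Fix a cell and a point
$S$ in it, and let $\ell=\dim(S^\perp\cap U)$.  For $1\leq i\leq\ell$, let
$q_i$ be the largest $q$ such that $\dim(S^\perp\cap F^{q})=i$.  Write
$B_i=S^\perp\cap F^{q_i}$ and $j(i)=i-\dim(S\cap B_i)$.  Starting from
$j(0)=0$, these numbers increase by steps of $0$ or $1$ to $j(\ell)=k$.
Consider
\[
 \Omega'=\{\Lambda_\bullet\in X'\mid \dim(\Lambda_{j(i)}\cap F^{q_i})\geq i
 \text{ for }1\leq i\leq\ell\}.
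\]
This locus is irreducible.  Indeed, it is the image of the variety obtained by
choosing a flag $D_\bullet$ with $D_i\subseteq F^{q_i}$, then
$\Lambda_k\supseteq D_\ell$, and then $\Lambda_{k-1},\ldots,\Lambda_0$ subject
to $D_i\subseteq\Lambda_{j(i)}$.

On $\Omega'$, the dimensions of $S\cap F^q$ and $S^\perp\cap F^q$ are at least
their values on the cell, so the part of $\Omega'$ lying over the cell is open.
Over each point of the cell there is exactly one point of $\Omega'$, given by
$\Lambda_{j(i)}=S+B_i$.  Thus $\pi_*[\Omega']$ is the class of the closure of
the cell.

The locus $\Omega'$ is defined by a triple in the sense of \cite{AF}, and all
the bundles involved are isotropic.  By the Corollary of \cite[\S2]{AF}, its
class is the Pfaffian of the skew-symmetric matrix with entries
\[
 c(i)_{\lambda_i}c(i')_{\lambda_{i'}}
 +2\sum_{m>0}(-1)^m c(i)_{\lambda_i+m}\,c(i')_{\lambda_{i'}-m}
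 \qquad(i<i'),
\]
bordered by the classes $c(i)_{\lambda_i}$ if $\ell$ is odd.  Here
$\lambda_i=q_i+k-j(i)+1$ and
\[
  c(i)=c(V-\Lambda_{j(i)}-F^{q_i})=\frac{c(V/S)}{(1+x_1)\cdots(1+x_{j(i)})}.
\]
So $[\Omega']$ is computed by a branching program of size $n^{O(1)}$ in the
classes $c_p(V/S)$ and $x_1,\ldots,x_k$.

It remains to push this program forward.  Let $J\subset\Q[x_1,\ldots,x_k]$ be
the ring of invariants of the Weyl group of $S^\perp/S$.  It is a polynomial
ring on $k$ of our symbols.  The ring $\Q[x]$ is a free $J$-module, with a
homogeneous basis of at most $2^kk!$ elements, of degrees at most $k^2$.
Exactly one basis element has degree equal to the dimension of the fibers of
$\pi$, and the others have smaller degree.  Hence $\pi_*$ is a nonzero constant
times the coefficient of this top element.

Multiplication by $x_j$ is given by a matrix whose entries are homogeneous
elements of $J$ of degree at most $k^2+1$, so each entry has size $k^{O(k)}$.
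Replace every vertex of the program by one copy for each basis element.
Replace each edge labelled $x_j$ by this matrix, and each other edge by its
label times the identity matrix.  The paths from the copy of the source indexed
by $1$ to the copy of the sink indexed by the top element compute the required
coefficient.  The new program has size $k^{O(k)}n^{O(1)}$, which proves (i).
\qed

\section{Type B: odd orthogonal Grassmannians}\label{s.typeB}

Here $V=U\oplus\C\oplus U^*$, with the standard quadratic form.  We define $X$,
$O_r$, $\iota$, and $p$ by the same formulas as in type C.

\begin{thm}\label{t.typeB}
Statements (i) and (ii) of the main theorem hold in type B.
\end{thm}

The Lemma of \S\ref{s.typeC} needs one additional step.  An isotropic $S$ meets
$U\oplus\C$ only in $A=S\cap U$, so it again projects onto $B^\circ$ with
kernel $A$.  Its middle coordinate is a linear function on $B^\circ$, given by
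pairing with a vector of $U$, and the corresponding element of the unipotent
radical removes it.  Then $S\subset U\oplus U^*$, and the earlier proof applies
with skew-symmetric forms in place of symmetric ones.

\subsection{Lower bound}

The complement to the stabilizer of $U$ in the Lie algebra is now
$U^*\oplus\bigwedge^2U^*$.  The elements preserving $A\oplus B^\circ$ are the
linear forms vanishing on $A$ and the skew-symmetric forms vanishing on
$A\times B$.  So \eqref{e.restrict} holds with
\[
  e=\prod_iz_i\cdot\prod_{i<j}(z_i+z_j)\cdot\prod_{i,j}(z_i+x_j),
\]
which is $2^{-r}$ times \eqref{e.euler}.  Nothing else in \S\ref{ss.lower}
changes.

\subsection{Upper bound}

We use the same $\Omega'$.  By the Corollary of \cite[\S3]{AF}, its class is
$2^{-\ell}$ times the Pfaffian of \S\ref{ss.upper}, and the Weyl group is also
the same. \qed

\section{Type D: even orthogonal Grassmannians}\label{s.typeD}

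Now $V=U\oplus U^*$ carries the standard quadratic form.  The Lemma of
\S\ref{s.typeC} holds, with skew-symmetric forms in its proof.

\begin{thm}\label{t.typeD}
Statements (i) and (ii) of the main theorem hold in type D.
\end{thm}

\subsection{Lower bound}

The normal bundle has quotients $\bigwedge^2A^*$ and $A^*\otimes(B/A)^*$, so
the first product in \eqref{e.euler} is replaced by
\[
 \prod_{i<j}(z_i+z_j)=\det(c_{r-2i+j}(A^*))_{1\leq i,j\leq r-1}.
\]
There is one more symbol, the Euler class of $S^\perp/S$.  Since this bundle
restricts to $B/A\oplus(B/A)^*$, its Euler class restricts to $\pm d_k$.  The
argument of \S\ref{ss.lower} now applies.

\subsection{Upper bound}

The variety of flags $\Lambda_\bullet$ has two components.  Given a Schubert
cell, take $X'$ to be the one on which $\dim(\Lambda_k\cap U)\equiv\ell$ modulo
$2$.  It contains the flags $\Lambda_{j(i)}=S+B_i$.  As before, $\Omega'$ is
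irreducible and maps birationally onto the closure of the cell.

By the Corollary of \cite[\S4]{AF}, $2^\ell[\Omega']$ is the Pfaffian of
\S\ref{ss.upper} with two modifications.  One takes $\lambda_i=q_i+k-j(i)$, and
in the leading term of each entry and in the border, one adds to
$c(i)_{\lambda_i}$ the class
\[
  \pm\, c_{\lambda_i}(\Lambda_k/\Lambda_{j(i)}+U/F^{q_i}),
\]
with the sign specified there.  This class is zero or, up to sign, a monomial
in the $x_j$.  So the Pfaffian again has size $n^{O(1)}$.  The ring $J$ is
generated by $k-1$ Chern classes and the Euler class of $S^\perp/S$, and the
pushforward goes through unchanged. \qed

\bigskip

With the main theorem established in all three types, we turn to its
corollaries.

\begin{proof}[Proof of Corollary~\ref{c.series}]
For the series listed, Giambelli's determinant and Pragacz's Pfaffians
\cite{P2} have polynomial size.  For two-step flags in type A, and for
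non-maximal isotropic Grassmannians, apply Theorems~\ref{t.typeA}--\ref{t.typeD}
with $\Gamma=K_{N,N}$, $k=2N^2$, and $n=k+26k^6$.  Formulas of polynomial size
would give the permanent polynomial size.

Next consider flags $S\subset\Lambda$ with $\Lambda$ maximal isotropic.  The
map $\iota$ lifts to this variety by setting $\Lambda=B\oplus B^\circ$, and the
new symbols still restrict to elements of size $k^{O(1)}$.  So the lower bound
applies to the pullback of $\sigma$, which is a Schubert class.

Any remaining series has more steps than one of these.  Fixing the smallest
subspaces gives a flag variety of the kind already treated.  Each of its
Schubert classes is the restriction of the Schubert class indexed by the same
Weyl group element, and the tautological bundles restrict to tautological
bundles, up to trivial summands.  Giambelli formulas therefore restrict to
Giambelli formulas.
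\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.eval}]
By the main theorems of \cite{BKT1,BKT2}, the theta- or eta-polynomial indexed
by $\sigma$ is a homogeneous Giambelli formula for $\sigma$, up to a power of
$2$ and a linear change of variables.  Its partition is $k$-strict, with at
most $r^2$ boxes, and is determined explicitly by $k$.

Suppose we can evaluate this polynomial.  By \eqref{e.restrict}, we can then
evaluate $e\cdot\omega$ at any point.  Join a given point by a line to the
point where all $z_i$ and $x_j$ equal $1$, at which $e\neq0$.  Interpolating
$e\cdot\omega$ on this line and dividing by $e$ gives the value of $\omega$.
Applying this to the points supplied by $\phi$, and interpolating in $\eps$,
gives the value of $m_\Gamma$.  One more interpolation gives any homogeneous
component of $m_\Gamma$.

Thus the permanent of a matrix with $M$ nonzero entries is computed using
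polynomially many evaluations, all with $k=2M$.  For an integer matrix, the
points involved have polynomial bit length.  The permanent is VNP-complete and
$\#P$-hard \cite{V1,V2}.  Under the counting exponential time hypothesis, it
cannot be computed in time $2^{o(M)}$ for matrices with entries in $\{0,\pm1\}$
\cite{DHMTW}.  This proves the hardness assertions.

Finally, the raising operator definitions express each theta- and
eta-polynomial as a sum, over arrays of exponents of polynomial length, of
terms computable in polynomial time.  So these polynomials lie in VNP by
Valiant's criterion.  (See \cite[Chapters~2 and~5]{B} for this criterion and
for $c$-reductions.)
\end{proof}

\appendix

\section{Algebra of branching programs}\label{s.A}

A polynomial of size $s$ is the determinant of a matrix of order $O(s)$ whose
entries are variables and constants \cite{V1}, and a determinant is a Pfaffian
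of twice the order.  Conversely, the determinant and the Pfaffian of order $s$
have size $s^{O(1)}$ \cite{MV,MSV}.  The following rules are standard; the last
is Strassen's elimination of divisions.  All sizes are taken to be at least
$1$.

\begin{lem*}\
\begin{enumerate}[(i)]
\item The polynomials $f+g$ and $fg$ have size at most $\size(f)+\size(g)$.
\item Substituting polynomials of size at most $s$ for the variables multiplies
size by at most $s$.
\item Give the variables nonnegative integer degrees.  Taking the homogeneous
component of degree $D$ multiplies size by at most $D+1$.
\item If $f=gh$ with $g\neq0$, and $h$ has degree at most $D$, then
\[
  \size(h)\leq (D+2)^{O(1)}(\size(f)+\size(g)).
\]
\end{enumerate}
\end{lem*}

\begin{proof}
For (i), connect the programs in parallel or in series.  For (ii), replace each
edge by a program.  For (iii), replace each vertex by $D+1$ copies, recording
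the degree accumulated along a path.

For (iv), translate the variables and rescale so that $g(0)=1$.  Then $h$ is
the sum of the components of degree at most $D$ in
$f\cdot\sum_{j=0}^D(1-g)^j$, and we apply (i)--(iii).
\end{proof}

The same geometric series bounds the size of each homogeneous component of
$1/g$, when $g$ has constant term $1$.

\section{On Vandermonde determinants and matchings}\label{s.B}

Let $\Gamma$ be a bipartite graph with edges $1,\ldots,M$.  Set
$\eta_i=\eps^i$ and $\Xi=\{\pm\eta_1,\ldots,\pm\eta_M\}$.  An $M\times2M$
matrix $f$, with columns indexed by $\Xi$, defines linear functionals
\[
  f_i(\psi)=\sum_{\xi\in\Xi}f_{i,\xi}\,\psi(\xi)
\]
on polynomials $\psi(z)$.  Given three such matrices, write $K[f,g,h]$ for the
result of applying $f_i$, $g_i$, and $h_i$ to the variables $s_i$, $t_i$, and
$y_i$ of $K=\Delta(s,y)\Delta(t,y)/\Delta(y)$.

\begin{prop*}
Let $f_{i,\xi}=\xi^{2(M-i)}$.  There are matrices $g$ and $h$, with entries
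among $0,\pm1,X_1,\ldots,X_M$, such that
\[
  K[f,g,h]\equiv c\,\eps^\nu\,m_\Gamma \mod \eps^{\nu+1},
\]
where $c\neq0$ and $\nu=O(M^3)$ depend only on $M$.
\end{prop*}

\begin{proof}
A point of $\Xi^{3M}$ contributes only if $s$ and $y$ together exhaust $\Xi$,
and likewise $t$ and $y$.  So if $I$ is the set of values of $y$, both $s$ and
$t$ take their values in the complement $I'$.  Since $K$ is alternating in each
of the three sets of variables,
\begin{equation}\label{e.triple}
 K[f,g,h]=\Delta(\Xi)^2\sum_{|I|=M}
   \frac{\det f_{I'}\,\det g_{I'}\,\det h_I}{\Delta(I)}.
\end{equation}
Here subsets are ordered as in $\eta_1,-\eta_1,\eta_2,-\eta_2,\ldots$.

The minor $\det f_{I'}$ is a Vandermonde determinant in the squares of the
elements of $I'$.  It vanishes unless $I'$ contains exactly one element from
each pair $\pm\eta_i$, and in that case it equals
$\pm\Delta(\eta_1^2,\ldots,\eta_M^2)$, with a sign independent of $I$.  The
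remaining terms are indexed by sets $T$ of edges, with
\[
  I=\{\eta_i\mid i\in T\}\cup\{-\eta_i\mid i\notin T\}.
\]
For $i<j$, the factor $\pm\eta_j\mp\eta_i$ of $\Delta(I)$ has its lowest term
in $\eta_i$.  Therefore
\[
 \Delta(I)=\Delta(\eta_1,\ldots,\eta_M)\cdot\prod_{i\notin T}(-1)^{M-i}
   \cdot(1+O(\eps)).
\]

Let $Q$ be the $M\times M$ matrix with $Q_{ij}=1$ if the edges $i$ and $j$ have
the same left endpoint, and $Q_{ij}=0$ otherwise.  Define $Q'$ in the same way
using right endpoints.  The principal submatrix $Q_T$ is the identity if the
edges of $T$ have distinct left endpoints, and otherwise it has two equal rows.
So $\det Q_T\det Q'_T$ is $1$ when the edges of $T$ are pairwise disjoint, and
is $0$ in all other cases.

Writing $v_i$ for the $i$th standard basis vector, and $Q_i$ and $Q'_i$ for the
$i$th columns, define the columns of $g$ and $h$ by
\[
 g_{\eta_i}=v_i,\quad g_{-\eta_i}=Q'_i,\qquad
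 h_{\eta_i}=X_iQ_i,\quad h_{-\eta_i}=(-1)^{M-i}v_i.
\]
Then $\det g_{I'}=\det Q'_T$, and
\[
 \det h_I=\det Q_T\cdot\prod_{i\in T}X_i\cdot\prod_{i\notin T}(-1)^{M-i}.
\]
The signs cancel in \eqref{e.triple}, leaving
\[
 K[f,g,h]=\pm\frac{\Delta(\Xi)^2\,\Delta(\eta_1^2,\ldots,\eta_M^2)}
   {\Delta(\eta_1,\ldots,\eta_M)}\cdot\big(m_\Gamma+O(\eps)\big).
\]
The first factor is a nonzero polynomial in $\eps$ of degree $O(M^3)$, and we
take $c\,\eps^\nu$ to be its lowest term.
\end{proof}

\begin{thebibliography}{DHMTW}

\bibitem[AF]{AF} D.~Anderson and W.~Fulton, \emph{Chern class formulas for
classical-type degeneracy loci}, Compos. Math. \textbf{154} (2018), 1746--1774;
revised version of September 18, 2019.

\bibitem[BKT1]{BKT1} A.~Buch, A.~Kresch, and H.~Tamvakis, \emph{A Giambelli
formula for isotropic Grassmannians}, Selecta Math. \textbf{23} (2017),
869--914.

\bibitem[BKT2]{BKT2} A.~Buch, A.~Kresch, and H.~Tamvakis, \emph{A Giambelli
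formula for even orthogonal Grassmannians}, J. Reine Angew. Math. \textbf{708}
(2015), 17--48.

\bibitem[B]{B} P.~B\"urgisser, \emph{Completeness and Reduction in Algebraic
Complexity Theory}, Springer, 2000.

\bibitem[DHMTW]{DHMTW} H.~Dell, T.~Husfeldt, D.~Marx, N.~Taslaman, and
M.~Wahl\'en, \emph{Exponential time complexity of the permanent and the Tutte
polynomial}, ACM Trans. Algorithms \textbf{10} (2014), Art.~21.

\bibitem[F]{F} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[G]{G} L.~Gurvits, \emph{On the complexity of mixed discriminants and
related problems}, in Mathematical Foundations of Computer Science 2005,
Lecture Notes in Comput. Sci. \textbf{3618}, Springer, 447--458.

\bibitem[HY]{HY} R.~Hodges and H.~Yin, \emph{The weight of three flags},
preprint, arXiv:2612.45309.

\bibitem[IM]{IM} T.~Ikeda and T.~Matsumura, \emph{Pfaffian sum formula for the
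symplectic Grassmannian}, Math. Z. \textbf{280} (2015), 269--306.

\bibitem[K]{K} M.~Kazarian, \emph{On Lagrange and symmetric degeneracy loci},
preprint, 2000.

\bibitem[KL]{KL} G.~Kempf and D.~Laksov, \emph{The determinantal formula of
Schubert calculus}, Acta Math. \textbf{132} (1974), 153--162.

\bibitem[MSV]{MSV} M.~Mahajan, P.~R.~Subramanya, and V.~Vinay, \emph{The
combinatorial approach yields an NC algorithm for computing Pfaffians},
Discrete Appl. Math. \textbf{143} (2004), 1--16.

\bibitem[MV]{MV} M.~Mahajan and V.~Vinay, \emph{Determinant: combinatorics,
algorithms, and complexity}, Chicago J. Theoret. Comput. Sci. (1997), Art.~5.

\bibitem[MQ]{MQ} P.~Mukhopadhyay and Y.~Qiao, \emph{Sparse multivariate
polynomial interpolation on the basis of Schubert polynomials}, Comput.
Complexity \textbf{26} (2017), 881--909.

\bibitem[N]{N} H.~Narayanan, \emph{On the complexity of computing Kostka
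numbers and Littlewood-Richardson coefficients}, J. Algebraic Combin.
\textbf{24} (2006), 347--354.

\bibitem[P1]{P1} P.~Pragacz, \emph{Enumerative geometry of degeneracy loci},
Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 413--454.

\bibitem[P2]{P2} P.~Pragacz, \emph{Algebro-geometric applications of Schur $S$-
and $Q$-polynomials}, in Topics in Invariant Theory, Lecture Notes in Math.
\textbf{1478}, Springer, 1991, 130--191.

\bibitem[V1]{V1} L.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th
ACM Symposium on Theory of Computing (1979), 249--261.

\bibitem[V2]{V2} L.~Valiant, \emph{The complexity of computing the permanent},
Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\end{thebibliography}

\end{document}
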